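\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{{\underline{\alpha}}}
\newcommand{\ua}{{\overline{\alpha}}}

\begin{document}

\title[Trace estimates: a short proof]{A short proof of the trace estimates for unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unimodal L\'evy process, trace asymptotics, smooth domain, L\'evy bridge, reflection}
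\subjclass[2020]{Primary 60G51. Secondary 60J35}

\begin{abstract}
We give an elementary proof of the two-term estimate of Bogdan and Siudeja for the trace of the Dirichlet heat kernel of a unimodal L\'evy process in a bounded smooth open set. The proof needs no scaling conditions, and the constant in the estimate depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

For Brownian motion killed on leaving a bounded $R$-smooth open set $D\subset\Rd$, van den Berg \cite{vdB} approximated the trace of the heat kernel by two terms, one involving the volume $|D|$ and the other the surface measure $|\partial D|$. His bound for the error depends on the set only through $|D|/R^2$.

Estimates of the same form were proved by Ba\~nuelos and Kulczycki \cite{BK} for isotropic stable processes and by Ba\~nuelos, Mijena and Nane \cite{BMN} for relativistic stable processes. Bogdan and Siudeja \cite{BS} then treated the unimodal L\'evy processes with weak lower and upper scaling. On Lipschitz domains, two-term asymptotics with a less precise error are due to Brown \cite{Br}, Ba\~nuelos, Kulczycki and Siudeja \cite{BKS}, Park and Song \cite{PS} and Armstrong \cite{Ar}, for the Brownian, stable, relativistic and unimodal cases, respectively.

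The purpose of this note is to give a short proof of the theorem of Bogdan and Siudeja. Throughout, $d\ge2$ and $X$ is an isotropic unimodal L\'evy process in $\Rd$ with L\'evy--Khintchine exponent $\psi$ and transition density $p_t(x)$ (see Section~\ref{sec:prel} for the definitions). Our only further assumption on $X$ is
\begin{equation}\label{eq:int}
\int_\Rd e^{-t\psi(\xi)}\,d\xi<\infty,\qquad t>0,
\end{equation}
which is weaker than the lower scaling alone. For open $D\subset\Rd$ let $\tau_D=\inf\{t>0:X_t\notin D\}$. The heat remainder, the Dirichlet heat kernel and the trace are
\begin{align}
r_D(t,x,y)&=\E^x\big[\tau_D<t;\ p_{t-\tau_D}(X_{\tau_D}-y)\big],\label{eq:rD}\\
p_D(t,x,y)&=p_t(y-x)-r_D(t,x,y),\notag\\
\tr(t,D)&=\int_D p_D(t,x,x)\,dx.\notag
\end{align}
Let $e_1,\dots,e_d$ be the standard basis of $\Rd$ and $\H=\{x\in\Rd:x_1>0\}$. Put
\[
r(t,q)=r_\H(t,qe_1,qe_1),\qquad C_\H(t)=\int_0^\infty r(t,q)\,dq.
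\]
The main result, in its asymptotic form, reads as follows.

\begin{theorem}\label{thm:main}
Let $D\subset\Rd$ be bounded, open and $R$-smooth. As $t\to0$, we have $C_\H(t)=o(p_t(0))$ and
\[
\tr(t,D)=p_t(0)|D|-C_\H(t)|\partial D|+o(C_\H(t)).
\]
\end{theorem}

The quantitative form is Theorem~\ref{thm:R}. It contains the estimate of \cite[Theorem~3.1]{BS}, namely
\begin{equation}\label{eq:BS}
\Big|\tr(t,D)-|D|p_t(0)+|\partial D|C_\H(t)\Big|\le c\,|D|p_t(0)\frac{T(t)^2}{R^2},
\end{equation}
where $T(t)$ is the length scale of $X$ recalled in Section~\ref{ss:scaling}. In \cite{BS} the process is pure-jump, $\psi$ satisfies both scaling conditions above a threshold $\theta\ge0$, the numbers $R$ and $T(t)$ are less than $1/\theta$, and $c$ depends on the process and on $\theta$. We obtain \eqref{eq:BS} without scaling, for all $R$ and $t$, and with $c$ depending only on $d$.

The proofs in \cite{BK,BS} estimate the difference between the heat kernels of a ball and of the complement of a tangent ball. In \cite{BS} this takes the boundary estimates of heat kernels from \cite{BGR}, bounds for truncated Green functions and Poisson kernels, and a case analysis of the exit jump. We use none of these, because we compare $D$ with a half-space one path at a time.

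To explain this, note that $r_D(t,x,x)/p_t(0)$ is the probability that a random loop of duration $t$, attached at $x$, leaves $D$. Suppose that the loop has radius $\rho$ and reaches the height $M$ in the direction of the outer normal. It leaves $D$ when $x$ is within distance $M$ of the boundary, up to an uncertainty $2\rho^2/R$ in this distance. After averaging, the volume of such points $x$ is $|\partial D|M$, with an error of order $|D|\rho^2/R^2$. It remains to bound the mean of $\rho^2$. For $d\ge2$ this follows from one reflection and the fact that $p_t$ has integral $1$.

The ingredients have a long history. The description of the trace by loops goes back to Kac \cite{Kac66}; for bridges of Markov processes see \cite{FPY}. Expanding the volume of an intersection of translates of $D$, with a maximum of partial sums in the boundary term, is the method of Kac \cite{Kac54}, Widom \cite{Wi} and Roccaforte \cite{Ro} for Szeg\H{o}-type theorems. General first-order formulas for such volumes were given by Kiderlen and Rataj \cite{KiR}. Tangent balls and parallel surfaces were used for the trace in \cite{vdB,BK,BS}. The reflection is the classical one; for its use with unimodal processes see Kulczycki and Ryznar \cite{KuR}. Our contribution is to combine these ideas into a uniform estimate of the error.

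Section~\ref{sec:prel} contains the definitions and the auxiliary estimates. Theorems~\ref{thm:main} and~\ref{thm:R} are proved in Section~\ref{sec:proof}, and the deterministic comparison of $D$ with a half-space is verified in Section~\ref{sec:prop}. Apart from textbook facts, we quote only the characterization of unimodal processes from \cite{Wa} and, to express the error through $T(t)$, the basic properties of the renewal function, including \eqref{eq:V}.

\section{Preliminaries}\label{sec:prel}

We write $B(x,a)$ for the open ball, $\omega$ for the volume of $B(0,1)$, and $|\partial D|$ for the Hausdorff measure $\mathcal H^{d-1}(\partial D)$. The letter $c$ denotes positive constants, which may change from line to line. In our statements and proofs they depend only on $d$, unless we say otherwise.

\subsection{Unimodality}
The process $X$ is called isotropic unimodal if $\E e^{i\langle\xi,X_t\rangle}=e^{-t\psi(\xi)}$ with
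\[
\psi(\xi)=\sigma^2|\xi|^2+\int_\Rd\big(1-\cos\langle\xi,x\rangle\big)\,\nu(dx),
\]
where $\sigma\ge0$ and the L\'evy measure $\nu$ has a radial nonincreasing density. The paths of $X$ are right-continuous with left limits. We write $\P^x$, $\E^x$ when $X_0=x$, and omit the superscript when $x=0$. For radial functions we identify $f(x)$ with $f(|x|)$.

Since $\psi$ is radial, the law of the process under $\P$ is invariant under orthogonal maps. By Watanabe's theorem \cite{Wa}, the law of $X_t$ has a radial nonincreasing density on $\Rd\setminus\{0\}$. By \eqref{eq:int} and Fourier inversion, this law has a bounded continuous density $p_t$ on $\Rd$, and
\begin{equation}\label{eq:p0}
p_t(0)=(2\pi)^{-d}\int_\Rd e^{-t\psi(\xi)}\,d\xi.
\end{equation}
Thus $p_t$ is radial and nonincreasing, and $p_s*p_t=p_{s+t}$ everywhere. We measure distances by
\[
\ell(t)=\big(\omega\,p_t(0)\big)^{-1/d},
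\]
the radius of the ball of volume $1/p_t(0)$.

\subsection{Scaling}\label{ss:scaling}
This subsection serves only to connect our notation with that of \cite{BS}. Let $\sigma=0$. Then $\nu$ is infinite, by \eqref{eq:int}. Let $V$ be the renewal function of the ladder-height process of the first coordinate of $X$, normalized as in \cite{BGR,BS}. It is an increasing bijection of $[0,\infty)$, and by \cite[Lemma~1.2]{BGR} there is $C=C(d)$ such that
\begin{equation}\label{eq:V}
C^{-1}\le V(a)^2\,\psi(1/a)\le C,\qquad a>0.
\end{equation}
The length scale in \eqref{eq:BS} is $T(t)=V^{-1}(\sqrt t)$.

The weak lower scaling condition (WLSC) asks for $\la>0$, $\theta\ge0$ and $\underline C>0$ such that $\psi(\lambda u)\ge\underline C\lambda^{\la}\psi(u)$ for $\lambda\ge1$ and $u>\theta$. The weak upper scaling condition is an inequality in the opposite direction, with an exponent $\ua<2$. Under WLSC the function $\psi$ grows at least like a power, so \eqref{eq:int} holds. Hence every process considered in \cite{BS} is covered here. The next bound is standard (cf.\ \cite[Lemma~1.6]{BGR}) and requires no scaling.

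\begin{lemma}\label{lem:T}
If $\sigma=0$, then $\ell(t)\le c\,T(t)$ for all $t>0$.
\end{lemma}
\begin{proof}
If $0<|\xi|\le1/T(t)$, then $V(1/|\xi|)^2\ge t$, so $t\psi(\xi)\le C$ by \eqref{eq:V}. Now \eqref{eq:p0} gives $p_t(0)\ge(2\pi)^{-d}e^{-C}\omega\,T(t)^{-d}$.
\end{proof}

\subsection{Heat kernel}
Let $K_s=\{X_u:0\le u\le s\}$ be the range of the process up to time $s$. It is a bounded set.

\begin{lemma}\label{lem:markov}
Let $D\subset\Rd$ be open, $x\in D$, $y\in\Rd$ and $t>0$. Then
\[
\E\big[x+K_s\not\subset D;\ p_{t-s}(x+X_s-y)\big]\ \uparrow\ r_D(t,x,y)\qquad\text{as } s\uparrow t.
\]
In particular, $r_D(t,x,y)\le p_t(x-y)$.
\end{lemma}
\begin{proof}
Since $D^c$ is closed and the paths are right-continuous, $X_{\tau_D}\notin D$ whenever $\tau_D<\infty$. So the expectation in the statement equals
\[
\E^x\big[\tau_D\le s;\ p_{t-s}(X_s-y)\big]=\E^x\big[\tau_D\le s;\ p_{t-\tau_D}(X_{\tau_D}-y)\big],
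\]
where we used the strong Markov property at $\tau_D$ and the semigroup property. The right-hand side increases to $r_D(t,x,y)$. The left-hand side is at most $\E^xp_{t-s}(X_s-y)=p_t(x-y)$.
\end{proof}

\begin{lemma}\label{lem:reflect}
For all $t,q>0$ we have $r(t,q)\le p_t(2q)$. Consequently, for $a>0$ and $k\in\{0,1\}$,
\begin{equation}\label{eq:tail}
\int_a^\infty q^k\,r(t,q)\,dq\le\frac{a^{k+1-d}}{2^d\,d\,\omega},
\end{equation}
and
\begin{equation}\label{eq:moments}
C_\H(t)\le p_t(0)\,\ell(t),\qquad \int_0^\infty q\,r(t,q)\,dq\le\tfrac14\,p_t(0)\,\ell(t)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $x=qe_1$. Every point outside $\H$, in particular $X_{\tau_\H}$, is at least as close to $-x$ as to $x$. By \eqref{eq:rD}, unimodality and Lemma~\ref{lem:markov},
\[
r_\H(t,x,x)\le r_\H(t,x,-x)\le p_t(2x).
\]
In polar coordinates, $\int p_t=1$ reads $\int_0^\infty q^{d-1}p_t(2q)\,dq=(2^dd\,\omega)^{-1}$. Since $d\ge2$, we have $q^k\le a^{k+1-d}q^{d-1}$ for $q\ge a$, and \eqref{eq:tail} follows. Finally, take $a=\ell(t)/2$ and use $r(t,q)\le p_t(0)$ for $q<a$. This gives
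\[
\int_0^\infty q^k\,r(t,q)\,dq\le p_t(0)\,a^{k+1}\Big(\frac1{k+1}+\frac1d\Big),
\]
which implies \eqref{eq:moments}.
\end{proof}

The following lemma is needed only to see that the second term in Theorem~\ref{thm:main} dominates the error.

\begin{lemma}\label{lem:lower}
We have $C_\H(t)\to\infty$ as $t\to0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:markov} with $s=t/2$ gives $r(t,q)\ge\int_{\{y_1\le-q\}}p_{t/2}(y)^2\,dy$. Integrating in $q$ and using that $p_{t/2}$ is radial, we get
\begin{equation}\label{eq:lower}
C_\H(t)\ge\frac12\int_\Rd|y_1|\,p_{t/2}(y)^2\,dy=c\int_\Rd|y|\,p_{t/2}(y)^2\,dy.
\end{equation}
By the Cauchy--Schwarz inequality, for every $a>0$,
\[
\P(|X_{t/2}|<a)^2\le\int_{B(0,a)}\frac{dy}{|y|}\ \int_\Rd|y|\,p_{t/2}(y)^2\,dy\le c\,a^{d-1}C_\H(t).
\]
The left-hand side tends to $1$ as $t\to0$, and $a$ is arbitrarily small.
\end{proof}

\subsection{Boundary layer}
An open set $D$ is $R$-smooth if each $z\in\partial D$ lies on the boundary of a ball of radius $R$ contained in $D$ and on the boundary of a ball of radius $R$ contained in $D^c$. Disjoint balls with a common boundary point are tangent at that point. So there is a unit vector $n(z)$ such that
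\begin{equation}\label{eq:balls}
B(z-Rn(z),R)\subset D,\qquad B(z+Rn(z),R)\subset D^c.
\end{equation}
Let $\delta_D(x)=\dist(x,D^c)$. If $z\in\partial D$ is a nearest boundary point to $x\in D$, then $B(x,\delta_D(x))$ is also tangent to the outer ball at $z$. Therefore
\begin{equation}\label{eq:normal}
x=z-\delta_D(x)\,n(z).
\end{equation}
We denote the volume of the boundary layer by
\[
v(q)=\big|\{x\in D:\delta_D(x)\le q\}\big|,\qquad q\ge0.
\]
Since $\delta_D$ is Lipschitz and $|\nabla\delta_D|=1$ almost everywhere in $D$, the coarea formula \cite[Section~3.4]{EG} gives
\begin{equation}\label{eq:coarea}
v(q)=\big|\{x\in D:\delta_D(x)<q\}\big|=\int_0^q\mathcal H^{d-1}(\{\delta_D=u\})\,du.
\end{equation}
The next lemma is essentially \cite[Lemma~5]{vdB}. We include a proof.

\begin{lemma}\label{lem:layer}
If $D$ is bounded and $R$-smooth, then $|\partial D|\le d|D|/R$ and
\[
\big|v(q)-q|\partial D|\big|\le d\,2^{d-2}\,|D|\frac{q^2}{R^2},\qquad q\ge0.
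\]
\end{lemma}
\begin{proof}
Let $z,z'\in\partial D$, $n=n(z)$ and $n'=n(z')$. The inner ball at either point is disjoint from the outer ball at the other, so $|z-z'\pm R(n+n')|\ge2R$. Adding the squares of these two inequalities, we get
\[
|z-z'|^2\ge R^2\big(4-|n+n'|^2\big)=R^2|n-n'|^2.
\]
Hence for $0<u<R$ the map $z\mapsto z-un(z)$ multiplies distances by factors between $1-u/R$ and $1+u/R$. By \eqref{eq:balls} and \eqref{eq:normal}, it maps $\partial D$ onto $\{\delta_D=u\}$. Thus
\[
(1-u/R)^{d-1}|\partial D|\le\mathcal H^{d-1}(\{\delta_D=u\})\le(1+u/R)^{d-1}|\partial D|.
\]
The lower bound and \eqref{eq:coarea} give $|D|\ge v(R)\ge R|\partial D|/d$. Since $|(1\pm u/R)^{d-1}-1|\le2^{d-1}u/R$, for $q\le R$ we also obtain
\[
\big|v(q)-q|\partial D|\big|\le2^{d-2}|\partial D|\frac{q^2}{R}\le d\,2^{d-2}|D|\frac{q^2}{R^2}.
\]
For $q>R$, both $v(q)$ and $q|\partial D|$ lie between $0$ and $d|D|q^2/R^2$.
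\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first state the quantitative result, with all of its assumptions.

\begin{theorem}\label{thm:R}
Let $X$ be an isotropic unimodal L\'evy process in $\Rd$, $d\ge2$, satisfying \eqref{eq:int}. Let $R>0$ and let $D\subset\Rd$ be bounded, open and $R$-smooth. Then for every $t>0$,
\begin{align}
\Big|\tr(t,D)-|D|p_t(0)+|\partial D|C_\H(t)\Big|
&\le d^2\,2^{d+2}\,\frac{|D|}{R^2}\int_0^\infty q\,r(t,q)\,dq\label{eq:result}\\
&\le d^2\,2^{d}\,|D|p_t(0)\frac{\ell(t)^2}{R^2}.\label{eq:result2}
\end{align}
If $\sigma=0$, then \eqref{eq:BS} holds for every $t>0$, with $c$ depending only on $d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:p0} and monotone convergence, $p_t(0)\to\infty$ as $t\to0$. So $\ell(t)\to0$, and $C_\H(t)=o(p_t(0))$ by \eqref{eq:moments}. By \eqref{eq:tail}, for every $a>0$,
\[
\int_0^\infty q\,r(t,q)\,dq\le a\,C_\H(t)+c\,a^{2-d}.
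\]
In view of Lemma~\ref{lem:lower}, the integral is $o(C_\H(t))$. It remains to apply \eqref{eq:result}.
\end{proof}

The proof of Theorem~\ref{thm:R} rests on a deterministic observation. For a bounded set $K\subset\Rd$ containing $0$ and a unit vector $e$, let
\begin{gather*}
\rho=\sup_{w\in K}|w|,\qquad h(e)=\sup_{w\in K}\langle w,e\rangle,\\
h_-(e)=\big(h(e)-2\rho^2/R\big)\vee0,\qquad h_+(e)=\big(h(e)+2\rho^2/R\big)\wedge\rho.
\end{gather*}
Since $0\le h(e)\le\rho$, we have
\begin{equation}\label{eq:hpm}
0\le h_\pm(e)\le\rho,\qquad|h_\pm(e)-h(e)|\le2\rho^2/R.
\end{equation}

\begin{proposition}\label{prop:path}
Let $D$ be $R$-smooth, let $z\in\partial D$ be a nearest boundary point to $x\in D$, and let $n=n(z)$. Then
\[
\delta_D(x)<h_-(n)\quad\Longrightarrow\quad x+K\not\subset D\quad\Longrightarrow\quad\delta_D(x)\le h_+(n).
\]
\end{proposition}

We verify this in Section~\ref{sec:prop}.

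\begin{proof}[Proof of Theorem~\ref{thm:R}]
It suffices to prove \eqref{eq:result}. Indeed, \eqref{eq:result2} then follows from \eqref{eq:moments}, and \eqref{eq:BS} follows from Lemma~\ref{lem:T}.

Fix $t>0$. For $0<s<t$ define the probability measure
\[
d\Q_s=\frac{p_{t-s}(X_s)}{p_t(0)}\,d\P,
\]
and denote its expectation by $\E_s$. Under $\Q_s$ the path $(X_u)_{u\le s}$ is the initial part of the loop described in the Introduction. Lemma~\ref{lem:markov} says that for every open $U\subset\Rd$ and $x\in U$,
\begin{equation}\label{eq:loop}
p_t(0)\,\Q_s(x+K_s\not\subset U)\ \uparrow\ r_U(t,x,x)\qquad\text{as } s\uparrow t.
\end{equation}
We use the notation $\rho$, $h$, $h_\pm$ for the random set $K=K_s$, and put
\[
M=h(-e_1),\qquad M_\pm=h_\pm(-e_1).
\]
As $p_{t-s}$ is radial, the law of the path under $\Q_s$ is invariant under orthogonal maps. Hence, for every unit vector $e$, the pair $(h(e),\rho)$ has the same law under $\Q_s$ as $(M,\rho)$.

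We first apply \eqref{eq:loop} to the half-space. For $q>0$,
\[
\{M>q\}\subset\{qe_1+K_s\not\subset\H\}\subset\{M\ge q\}.
\]
Integrating with respect to $dq$ and $2q\,dq$, we get
\begin{equation}\label{eq:M}
\lim_{s\uparrow t}\,p_t(0)\,\E_sM=C_\H(t),\qquad p_t(0)\,\E_sM^2\le2\int_0^\infty q\,r(t,q)\,dq.
\end{equation}
Since $\rho^2\le\sum_{i=1}^d\big(h(e_i)^2+h(-e_i)^2\big)$, it follows that
\begin{equation}\label{eq:rho}
p_t(0)\,\E_s\rho^2\le4d\int_0^\infty q\,r(t,q)\,dq.
\end{equation}
All these quantities are finite by \eqref{eq:moments}.

We now turn to $D$. For each fixed $x\in D$, Proposition~\ref{prop:path} and the invariance give
\[
\Q_s(\delta_D(x)<M_-)\le\Q_s(x+K_s\not\subset D)\le\Q_s(\delta_D(x)\le M_+).
\]
We integrate over $x\in D$. By Tonelli's theorem and \eqref{eq:coarea},
\[
\E_s\,v(M_-)\le\int_D\Q_s(x+K_s\not\subset D)\,dx\le\E_s\,v(M_+).
\]
By Lemma~\ref{lem:layer} and \eqref{eq:hpm},
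\[
\big|v(M_\pm)-|\partial D|M\big|\le d\,2^{d-2}|D|\frac{\rho^2}{R^2}+|\partial D|\frac{2\rho^2}{R}\le d\,2^d\,|D|\frac{\rho^2}{R^2}.
\]
Therefore
\[
\bigg|\int_D\Q_s(x+K_s\not\subset D)\,dx-|\partial D|\,\E_sM\bigg|\le d\,2^d\,\frac{|D|}{R^2}\,\E_s\rho^2.
\]
Multiply by $p_t(0)$, apply \eqref{eq:rho}, and let $s\uparrow t$. By \eqref{eq:loop}, monotone convergence and \eqref{eq:M},
\[
\bigg|\int_Dr_D(t,x,x)\,dx-|\partial D|C_\H(t)\bigg|\le d^2\,2^{d+2}\,\frac{|D|}{R^2}\int_0^\infty q\,r(t,q)\,dq.
\]
This is \eqref{eq:result}, because $\int_Dr_D(t,x,x)\,dx=|D|p_t(0)-\tr(t,D)$.
\end{proof}

\begin{remark}
Under WLSC we also recover the orders of magnitude of the two terms found in \cite{BS}. Let $\sigma=0$ and $T=T(t)<1/\theta$, and allow the constants to depend on $\la$ and $\underline C$. By WLSC and \eqref{eq:V}, $t\psi(\xi)\ge c(T|\xi|)^{\la}$ for $|\xi|\ge1/T$. So \eqref{eq:p0} gives $p_t(0)\le p_{t/2}(0)\le cT^{-d}$. By Lemma~\ref{lem:T}, both $p_t(0)$ and $p_{t/2}(0)$ are then comparable to $T^{-d}$. Since $\int p_{t/2}^2=p_t(0)$, from \eqref{eq:lower} we get
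\[
C_\H(t)\ge c\,a\big(p_t(0)-\omega a^d\,p_{t/2}(0)^2\big),\qquad a>0.
\]
Taking for $a$ a small multiple of $T$, and using \eqref{eq:moments} for the upper bound, we see that $C_\H(t)$ is comparable to $p_t(0)T$. Thus the two terms have orders $T^{-d}$ and $T^{1-d}$, and the error is $O(T^{2-d})$.
\end{remark}

\section{Proof of Proposition~\ref{prop:path}}\label{sec:prop}

Write $\delta=\delta_D(x)$. Let $w\in K$ and $y=x+w$. By \eqref{eq:normal} we have $y-z=w-\delta n$, so
\[
\langle y-z,n\rangle=\langle w,n\rangle-\delta,\qquad|y-z|\le\rho+\delta.
\]
By \eqref{eq:balls}, $|y-z+Rn|\ge R$ if $y\notin D$, and $|y-z-Rn|\ge R$ if $y\in D$. Squaring these inequalities, we obtain
\begin{align}
\delta-\langle w,n\rangle&\le\frac{(\rho+\delta)^2}{2R}\qquad\text{if } x+w\notin D,\label{eq:out}\\
\langle w,n\rangle-\delta&\le\frac{(\rho+\delta)^2}{2R}\qquad\text{if } x+w\in D.\label{eq:in}
\end{align}
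When $\delta\le\rho$, the right-hand sides are at most $2\rho^2/R$.

Suppose that $\delta<h_-(n)$. Then $\delta<\rho$, and $\langle w,n\rangle-\delta>2\rho^2/R$ for some $w\in K$. By \eqref{eq:in}, $x+w\notin D$. This proves the first implication.

Suppose that $x+w\notin D$ for some $w\in K$. Then $\delta\le|w|\le\rho$, and \eqref{eq:out} gives $\delta\le h(n)+2\rho^2/R$. Hence $\delta\le h_+(n)$, which proves the second implication.\qed

\end{document}
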